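\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ave}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the time domain bounds for layer potentials of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the estimates of Dom\'\i nguez and Sayas for the retarded acoustic layer potentials and their four boundary integral operators, with the same or smaller constants. Both potentials are written explicitly in terms of the free wave propagator and a steady-state potential. The estimates then follow by inserting two test functions in the steady-state equation.
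\end{abstract}

\section{Introduction}

This paper gives a new proof of the pointwise-in-time bounds for retarded layer potentials on Lipschitz boundaries that form the main results (Theorems 3.1 and 3.2) of Dom\'\i nguez and Sayas \cite{DomSay13}.

The mapping properties of these potentials go back to Bamberger and Ha-Duong \cite{BamHaD86a,BamHaD86b}, who estimated their Laplace transforms. Such estimates can be carried to the time domain, as in Lubich's analysis of convolution quadrature \cite{Lub94}, at some cost in regularity and in the growth of the constants. Dom\'\i nguez and Sayas, building on \cite{Say13}, reduced this cost by working with evolution equations. They truncate the space to a large ball, solve a wave equation there by eigenfunction expansions, and show that for a limited time the solution agrees with the potential. The method is developed further in \cite{Say16}. The simplest later treatment that we know of is due to Hassell, Qiu, S\'anchez-Vizuet and Sayas \cite{HQSS17}, who avoid the truncation by passing to a first order system and applying semigroup theory. Time domain arguments for the associated space-time variational forms are reviewed by Joly and Rodr\'\i guez \cite{JolRod17}.

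The proof below needs no existence or regularity theory for evolution equations. If $\mathcal P$ is either of the retarded potentials and $\mathrm P(s)$ is its Laplace transform, then
\[
(\mathcal P*g)(t)=\mathrm P(1)g(t)+\int_0^t M(t-\tau)\,\mathrm P(1)\big(g(\tau)-\ddot g(\tau)\big)\dd\tau,
\]
where $M(t)$ is the Fourier multiplier $\sin(t|\xi|)/|\xi|$. It remains to bound $M(t)w$ when $w$ is a steady-state potential. Plancherel's theorem controls its gradient. Its $L^2$ norm, for which \cite{DomSay13} relies on the truncation, is controlled by testing the equation for $w$ with $M(t)^2w$.

The formula is assembled from known ideas. The subtraction of a steady-state solution with $s=1$, and the bounds for that solution, are taken from \cite{DomSay13}, where they are used in a ball. Solution formulas that combine a sine operator with an elliptic lifting are familiar in boundary control, see Lasiecka and Triggiani \cite{LasTri81}. The resolvent identity \eqref{eq:resolvent} is standard in the theory of Kre\u{\i}n-type formulas, see Posilicano \cite{Pos01} and, for layer potentials in that framework, \cite{ManPos20}. What we add is the observation that the free-space formula and this test function yield all the bounds of the two theorems, constants included.

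Section \ref{sec:2} defines the potentials and proves the formula. The two theorems are stated in Section \ref{sec:3} and proved in Sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6}, on which the proofs do not depend, compares the argument with earlier ones and records two by-products.

\paragraph{Notation, terminology and background.}
A function or distribution of the time variable is {\em causal} if it vanishes for $t<0$. Smooth means $\mathcal C^\infty$, and dots denote time derivatives. Functions are real valued, except for Laplace and Fourier transforms. We use the basic theory of Sobolev spaces and steady-state layer potentials \cite{McL00}, and the rules for convolution and Laplace transformation of causal vector-valued distributions \cite{DauLio92}. The only fact quoted about the wave equation is finite speed of propagation \cite[Section 2.4.3]{Eva10}: a smooth solution of $u_{tt}=\Delta u$ in $\Rd\times[0,\infty)$ vanishes at $(\mathbf x,t)$ if its Cauchy data vanish in the closed ball with center $\mathbf x$ and radius $t$. Results of \cite{DomSay13} and \cite{HQSS17} are numbered as in their arXiv versions.

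\section{Retarded layer potentials}\label{sec:2}

Throughout, $d\ge2$, $\Omega_-\subset\Rd$ is a bounded Lipschitz open set, $\Gamma$ is its boundary and $\Omega_+:=\Rd\setminus\overline{\Omega_-}$. The traces and normal derivatives from $\Omega_\pm$ are $\gamma^\pm$ and $\partial_\nu^\pm$, with the normal pointing into $\Omega_+$. We write $\jump{\gamma u}:=\gamma^-u-\gamma^+u$ and $\ave{\gamma u}:=\frac12(\gamma^-u+\gamma^+u)$, and likewise for $\partial_\nu$. We fix a norm $\|\cdot\|_{1/2,\Gamma}$ in $H^{1/2}(\Gamma)$. The dual norm is $\|\cdot\|_{-1/2,\Gamma}$ and the duality product is $\langle\cdot,\cdot\rangle_\Gamma$.

The operators $\nabla$ and $\Delta$ are applied in $\Rd\setminus\Gamma$, and we set
\[
(u,v):=\int_{\Rd}u\,v,\qquad (u,v)_1:=(u,v)+(\nabla u,\nabla v).
\]
The corresponding norms of $L^2(\Rd)$ and $H^1(\Rd\setminus\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_1$. On another open set $\mathcal O$ we write $\|\cdot\|_{\mathcal O}$ and $\|\cdot\|_{1,\mathcal O}$. Recall that $H^1(\Rd)$ consists of those $u\in H^1(\Rd\setminus\Gamma)$ with $\jump{\gamma u}=0$, and that $\|\cdot\|_1$ is its usual norm. Finally, $H^1_\Delta(\mathcal O):=\{u\in H^1(\mathcal O):\Delta u\in L^2(\mathcal O)\}$.

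\paragraph{Potentials and operators.}
For $\mathrm{Re}\,s>0$, the steady-state single and double layer potentials $\mathrm S(s)$ and $\mathrm D(s)$ are bounded operators from $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, respectively, to $H^1_\Delta(\Rd\setminus\Gamma)$. The function $u=\mathrm S(s)\lambda-\mathrm D(s)\varphi$ is characterized by
\[
\Delta u=s^2u,\qquad \jump{\gamma u}=\varphi,\qquad \jump{\partial_\nu u}=\lambda,
\]
so that, by Green's formula,
\begin{equation}\label{eq:weak}
(\nabla u,\nabla z)+s^2(u,z)=\langle\lambda,\gamma z\rangle_\Gamma\qquad\forall z\in H^1(\Rd).
\end{equation}
As in \cite{DomSay13}, the retarded potentials $\mathcal S$ and $\mathcal D$ are the causal operator-valued distributions with Laplace transforms $\mathrm S(s)$ and $\mathrm D(s)$ (see also Remark \ref{rem:exist}). The convolution of a causal distribution with a causal smooth function is smooth. Hence, for causal smooth densities, $\mathcal S*\lambda$ and $\mathcal D*\varphi$ are smooth functions of $t$ with values in $H^1_\Delta(\Rd\setminus\Gamma)$. The equation $\Delta\mathrm D(s)=s^2\mathrm D(s)$ becomes
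\begin{equation}\label{eq:wave}
\Delta(\mathcal D*\varphi)=\mathcal D*\ddot\varphi.
\end{equation}
The four boundary integral operators are given by
\begin{align*}
\mathcal V*\lambda&:=\ave{\gamma(\mathcal S*\lambda)}, &
\mathcal K^t*\lambda&:=\ave{\partial_\nu(\mathcal S*\lambda)},\\
\mathcal K*\varphi&:=\ave{\gamma(\mathcal D*\varphi)}, &
\mathcal W*\varphi&:=-\ave{\partial_\nu(\mathcal D*\varphi)}.
\end{align*}

\paragraph{The free propagator and a representation formula.}
With a hat denoting the unitary Fourier transform in $\Rd$, define
\[
\widehat{M(t)f}(\xi):=\frac{\sin(t|\xi|)}{|\xi|}\,\widehat f(\xi),\qquad t\ge0,\quad f\in L^2(\Rd).
\]
The symbol is real and even, so $M(t)$ is symmetric in $L^2(\Rd)$ and in $H^1(\Rd)$. By Plancherel's theorem, $\|M(t)f\|\le t\|f\|$ and
\begin{alignat}{2}
\|\nabla M(t)f\|&\le\|f\| &\qquad&\forall f\in L^2(\Rd),\label{eq:M1}\\
\|\Delta M(t)f\|&\le\|\nabla f\| &&\forall f\in H^1(\Rd).\label{eq:M2}
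\end{alignat}
These bounds and dominated convergence show that $(t,f)\mapsto M(t)f$ is continuous from $[0,\infty)\times H^k(\Rd)$ to $H^{k+1}(\Rd)$ for $k=0,1$.

\begin{proposition}\label{prop:rep}
Let $(\mathcal P,\mathrm P)$ be either $(\mathcal S,\mathrm S)$ or $(\mathcal D,\mathrm D)$, and let $g$ be a causal smooth function with values in $H^{-1/2}(\Gamma)$ or $H^{1/2}(\Gamma)$, respectively. Then, for $t\ge0$,
\begin{equation}\label{eq:rep}
(\mathcal P*g)(t)=\mathrm P(1)g(t)+\int_0^t M(t-\tau)\,\mathrm P(1)\big(g(\tau)-\ddot g(\tau)\big)\dd\tau.
\end{equation}
\end{proposition}

\begin{proof}
For a time-independent density $\eta$, the functions $\mathrm P(s)\eta$ and $\mathrm P(1)\eta$ have the same jumps. Their difference $y$ therefore lies in $H^1(\Rd)$ and, by \eqref{eq:weak},
\[
(\nabla y,\nabla z)+s^2(y,z)=(1-s^2)(\mathrm P(1)\eta,z)\qquad\forall z\in H^1(\Rd).
\]
Taking Fourier transforms, we find that
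\begin{equation}\label{eq:resolvent}
\mathrm P(s)=\mathrm P(1)+(1-s^2)\,\mathrm N(s)\,\mathrm P(1),
\end{equation}
where $\mathrm N(s)$ is the Fourier multiplier with symbol
\[
\frac1{s^2+|\xi|^2}=\int_0^\infty e^{-st}\,\frac{\sin(t|\xi|)}{|\xi|}\dd t.
\]
By causality, it is enough to prove \eqref{eq:rep} for compactly supported $g$. Its right-hand side is then a continuous $L^2(\Rd)$-valued function of at most linear growth, and \eqref{eq:resolvent} says that it has the same Laplace transform as $\mathcal P*g$. The two continuous functions are thus equal.
\end{proof}

\begin{remark}\label{rem:exist}
The existence of $\mathcal S$ and $\mathcal D$ can also be read from \eqref{eq:resolvent}, so the estimates of \cite{BamHaD86a,BamHaD86b} are not used even implicitly. Indeed, $|s^2+|\xi|^2|\ge(\mathrm{Re}\,s)^2$, whence
\[
\left|\frac{1+|\xi|^2}{s^2+|\xi|^2}\right|\le1+\frac{|1-s^2|}{(\mathrm{Re}\,s)^2}.
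\]
Thus $\mathrm N(s):L^2(\Rd)\to H^2(\Rd)$, and with it $\mathrm P(s)$, is holomorphic and polynomially bounded in every half-plane $\mathrm{Re}\,s>\sigma>0$. Such a function is the Laplace transform of a causal distribution.
\end{remark}

\section{Main results}\label{sec:3}

The bounds involve the four constants used in \cite{DomSay13}. Fix $R$ such that $\overline{\Omega_-}\subset B_0$, where $B_t:=\{\mathbf x\in\Rd:|\mathbf x|<R+t\}$. The Poincar\'e--Friedrichs constant $C_t=C_0(1+t/R)$, the trace constant $C_\Gamma$ and the constant $C_\nu$ are such that
\begin{alignat}{2}
\|u\|_{B_t}&\le C_t\|\nabla u\|_{B_t}&\quad&\forall u\in H^1_0(B_t),\label{eq:PF}\\
\|\gamma^\pm u\|_{1/2,\Gamma}&\le C_\Gamma\|u\|_{1,B_0\setminus\Gamma}&&\forall u\in H^1(B_0\setminus\Gamma),\label{eq:trace}\\
\|\partial_\nu^\pm u\|_{-1/2,\Gamma}&\le C_\nu\big(\|\nabla u\|_{B_0\cap\Omega_\pm}^2+\|\Delta u\|_{B_0\cap\Omega_\pm}^2\big)^{1/2}&&\forall u\in H^1_\Delta(B_0\setminus\Gamma).\label{eq:normal}
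\end{alignat}
The last constant, $C_L$, is the norm of a bounded right inverse of $\gamma^-:H^1(\Omega_-)\to H^{1/2}(\Gamma)$. Extending its values by zero to $\Omega_+$ gives an operator $L$ with
\begin{equation}\label{eq:lift}
\jump{\gamma L\varphi}=\varphi,\qquad\|L\varphi\|_1\le C_L\|\varphi\|_{1/2,\Gamma}\qquad\forall\varphi\in H^{1/2}(\Gamma).
\end{equation}
Densities are measured by
\[
B_2^{\pm1/2}(g,t):=\int_0^t\big(\|g(\tau)\|_{\pm1/2,\Gamma}+\|\ddot g(\tau)\|_{\pm1/2,\Gamma}\big)\dd\tau.
\]

\begin{theorem}\label{th:S}
If $\lambda:\mathbb R\to H^{-1/2}(\Gamma)$ is causal and smooth, and $t\ge0$, then
\begin{align}
\|(\mathcal S*\lambda)(t)\|_{1,\Rd}&\le C_\Gamma\Big(\|\lambda(t)\|_{-1/2,\Gamma}+\sqrt{1+C_t^2}\,B_2^{-1/2}(\lambda,t)\Big),\label{eq:S}\\
\|(\mathcal V*\lambda)(t)\|_{1/2,\Gamma}&\le C_\Gamma^2\Big(\|\lambda(t)\|_{-1/2,\Gamma}+\sqrt{1+C_t^2}\,B_2^{-1/2}(\lambda,t)\Big),\label{eq:V}\\
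\|(\mathcal K^t*\lambda)(t)\|_{-1/2,\Gamma}&\le C_\nu C_\Gamma\Big(\|\lambda(t)\|_{-1/2,\Gamma}+B_2^{-1/2}(\lambda,t)\Big).\label{eq:Kt}
\end{align}
\end{theorem}

\begin{theorem}\label{th:D}
If $\varphi:\mathbb R\to H^{1/2}(\Gamma)$ is causal and smooth, and $t\ge0$, then
\begin{align}
\|(\mathcal D*\varphi)(t)\|_{1,\Rd\setminus\Gamma}&\le C_L\Big(\|\varphi(t)\|_{1/2,\Gamma}+B_2^{1/2}(\varphi,t)\Big),\label{eq:D}\\
\|(\mathcal K*\varphi)(t)\|_{1/2,\Gamma}&\le C_\Gamma C_L\Big(\|\varphi(t)\|_{1/2,\Gamma}+B_2^{1/2}(\varphi,t)\Big),\label{eq:K}\\
\|(\mathcal W*\varphi)(t)\|_{-1/2,\Gamma}&\le C_\nu C_L\Big(\|\varphi(t)\|_{1/2,\Gamma}+\|\ddot\varphi(t)\|_{1/2,\Gamma}\notag\\
&\hspace{2.5cm}+B_2^{1/2}(\varphi,t)+B_2^{1/2}(\ddot\varphi,t)\Big).\label{eq:W}
\end{align}
\end{theorem}

These statements contain Theorems 3.1 and 3.2 of \cite{DomSay13}. The bounds \eqref{eq:S} and \eqref{eq:V} are the ones given there. In that paper \eqref{eq:Kt} carries an extra factor $\sqrt2$, the term $B_2^{1/2}$ in \eqref{eq:D} and \eqref{eq:K} is multiplied by $\sqrt{1+C_t^2}$, and the right-hand side of \eqref{eq:W} is replaced by
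\[
\sqrt2\,C_\nu C_L\Big(4\|\varphi(t)\|_{1/2,\Gamma}+2\|\ddot\varphi(t)\|_{1/2,\Gamma}+B_4^{1/2}(\varphi,t)\Big),
\]
where $B_4^{1/2}(\varphi,t)=4B_2^{1/2}(\varphi,t)+B_2^{1/2}(\ddot\varphi,t)$.

\section{The single layer potential}\label{sec:4}

The constant $C_t$ enters through a local bound for the propagator.

\begin{lemma}\label{lem:local}
For $f\in L^2(\Rd)$ and $t\ge0$, we have $\|M(t)f\|_{B_0}\le C_t\|f\|$.
\end{lemma}

\begin{proof}
If $\psi\in\mathcal C_c^\infty(B_0)$, then $M(t)\psi$ is a smooth solution of the wave equation with Cauchy data $(0,\psi)$, so it has compact support in $B_t$. By \eqref{eq:PF} and \eqref{eq:M1},
\[
(M(t)f,\psi)=(f,M(t)\psi)\le C_t\|f\|\,\|\nabla M(t)\psi\|\le C_t\|f\|\,\|\psi\|.
\]
Such $\psi$ are dense in $L^2(B_0)$.
\end{proof}

\begin{proposition}\label{prop:S}
Let $\eta\in H^{-1/2}(\Gamma)$, $t\ge0$, $w:=\mathrm S(1)\eta$ and $v:=M(t)w$. Then
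\begin{alignat}{2}
\|w\|_1&\le C_\Gamma\|\eta\|_{-1/2,\Gamma},&
\|v\|_1&\le\sqrt{1+C_t^2}\,C_\Gamma\|\eta\|_{-1/2,\Gamma},\label{eq:Sa}\\
\|\partial_\nu^\pm w\|_{-1/2,\Gamma}&\le C_\nu\|w\|_1,&\qquad
\|\partial_\nu^\pm v\|_{-1/2,\Gamma}&\le C_\nu\|w\|_1.\label{eq:Sb}
\end{alignat}
\end{proposition}

\begin{proof}
We have $w\in H^1(\Rd)$ and, by \eqref{eq:weak} and \eqref{eq:trace},
\[
(w,z)_1=\langle\eta,\gamma z\rangle_\Gamma\le C_\Gamma\|\eta\|_{-1/2,\Gamma}\|z\|_{1,B_0}\qquad\forall z\in H^1(\Rd).
\]
The choice $z=w$ gives the first bound in \eqref{eq:Sa}. The choice $z=M(t)v$ gives the second, because then $(w,z)_1=\|v\|_1^2$ by symmetry, while $\|z\|_{1,B_0}\le\sqrt{1+C_t^2}\,\|v\|$ by Lemma \ref{lem:local} and \eqref{eq:M1}. Finally, \eqref{eq:Sb} follows from \eqref{eq:normal}, since $\Delta w=w$ and, by \eqref{eq:M1} and \eqref{eq:M2}, $\|\nabla v\|^2+\|\Delta v\|^2\le\|w\|_1^2$.
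\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}]
Consider \eqref{eq:rep} with $\mathcal P=\mathcal S$ and $g=\lambda$. The integrand is a continuous $H^2(\Rd)$-valued function of $\tau$. Taking $H^1$ norms, and using \eqref{eq:Sa} and $C_{t-\tau}\le C_t$, we obtain \eqref{eq:S}. Then \eqref{eq:trace} gives \eqref{eq:V}. For \eqref{eq:Kt}, apply $\partial_\nu^\pm$ to \eqref{eq:rep}, move it under the integral sign, and use \eqref{eq:Sb} together with the first bound in \eqref{eq:Sa}.
\end{proof}

\section{The double layer potential}\label{sec:5}

Here the propagator does not increase the norm of the steady-state potential, and finite speed of propagation is not needed.

\begin{proposition}\label{prop:D}
Let $\eta\in H^{1/2}(\Gamma)$, $t\ge0$, $w:=\mathrm D(1)\eta$ and $v:=M(t)w$. Then
\[
\|v\|_1\le\|w\|_1\le C_L\|\eta\|_{1/2,\Gamma}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:weak}, $(w,z)_1=0$ for all $z\in H^1(\Rd)$. Since $\jump{\gamma w}=-\eta$, we may take $z=w+L\eta$. This gives $\|w\|_1\le\|L\eta\|_1\le C_L\|\eta\|_{1/2,\Gamma}$ by \eqref{eq:lift}. We may also take $z=M(t)v$, and then
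\[
\|v\|^2=(w,M(t)v)=-(\nabla w,\nabla M(t)v)\le\|\nabla w\|\,\|v\|
\]
by \eqref{eq:M1}. Thus $\|v\|\le\|\nabla w\|$. As $\|\nabla v\|\le\|w\|$, again by \eqref{eq:M1}, we conclude that $\|v\|_1\le\|w\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Consider \eqref{eq:rep} with $\mathcal P=\mathcal D$ and $g=\varphi$. The integrand is a continuous $H^1(\Rd)$-valued function of $\tau$. Taking norms and using Proposition \ref{prop:D}, we obtain \eqref{eq:D}. Then \eqref{eq:trace} gives \eqref{eq:K}. By \eqref{eq:normal} and \eqref{eq:wave},
\[
\|(\mathcal W*\varphi)(t)\|_{-1/2,\Gamma}\le C_\nu\Big(\|\nabla(\mathcal D*\varphi)(t)\|+\|(\mathcal D*\ddot\varphi)(t)\|\Big),
\]
so \eqref{eq:W} follows from \eqref{eq:D} applied to $\varphi$ and to $\ddot\varphi$.
\end{proof}

\section{Comparison with earlier proofs and bounds}\label{sec:6}

The proof in \cite{DomSay13} requires support properties of the distributional potentials, a theory of strong and weak solutions in a ball, the identification of those solutions with the potentials, and a second lifting in order to reach $\mathcal W$. The proof in \cite{HQSS17} dispenses with the ball. It still requires, even for the layer potentials alone, a first order reformulation, a verification of maximal dissipativity, the Lumer--Phillips theorem, a regularity theorem for non-homogeneous Cauchy problems, and the passage from strong to distributional solutions. Here these steps are replaced by the identity \eqref{eq:resolvent} and the inequality $|\sin|\le1$.

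The gain comes from the fact that layer potentials are free-space objects. We make no claim about Steklov--Poincar\'e operators or Galerkin semidiscretizations, which the evolution equation methods also cover.

\begin{remark}
As in \cite[Remark 7.1]{DomSay13}, the bounds extend to causal $\mathcal C^1$ densities with locally integrable second derivative (for \eqref{eq:W}, to $\mathcal C^3$ densities with locally integrable fourth derivative). To see this, mollify the density with a causal kernel. The bounds, applied to differences, show that the resulting functions converge locally uniformly in $t$, and their limit is the distributional convolution.
\end{remark}

\paragraph{Regularity of the densities.}
The estimates of \cite[Theorem 4.3]{HQSS17} have different constants from those of \cite{DomSay13}. They already contain no growing factor for $\mathcal D$ and $\mathcal K$, and they use one time derivative fewer for $\mathcal S$, $\mathcal V$ and $\mathcal W$. This saving can also be read from \eqref{eq:rep}. For a causal smooth $L^2(\Rd)$-valued function $f$, integration by parts gives
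\[
\int_0^tM(t-\tau)\dot f(\tau)\dd\tau=\int_0^t\dot M(t-\tau)f(\tau)\dd\tau,
\]
where $\dot M(t)$, the multiplier $\cos(t|\xi|)$, is a contraction in $L^2(\Rd)$ and in $H^1(\Rd)$. Taking $f=\mathrm S(1)\dot\lambda$ in the formula for $\mathcal S*\lambda$, and $f=\mathrm D(1)(\dot\varphi-\varphi^{(3)})$ in the formula for $\mathcal D*\ddot\varphi$, we get
\begin{align*}
\|(\mathcal S*\lambda)(t)\|_1&\le C_\Gamma\|\lambda(t)\|_{-1/2,\Gamma}\\
&\quad+C_\Gamma\int_0^t\Big(\sqrt{1+C_t^2}\,\|\lambda(\tau)\|_{-1/2,\Gamma}+\|\dot\lambda(\tau)\|_{-1/2,\Gamma}\Big)\dd\tau,\\
\|\Delta(\mathcal D*\varphi)(t)\|&\le C_L\Big(\|\ddot\varphi(t)\|_{1/2,\Gamma}+B_2^{1/2}(\dot\varphi,t)\Big).
\end{align*}
Thus one derivative suffices for $\mathcal S$ and $\mathcal V$, and three suffice for $\mathcal W$.

\paragraph{Growth in time.}
In Theorem \ref{th:S}, $C_t$ may be replaced by any non-decreasing function of $t$ for which Lemma \ref{lem:local} holds. If $d\ge3$, Hardy's inequality $\|u/|\mathbf x|\|\le\frac2{d-2}\|\nabla u\|$ for $u\in H^1(\Rd)$, combined with \eqref{eq:M1}, gives
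\[
\|M(t)f\|_{B_0}\le\frac{2R}{d-2}\,\|f\|.
\]
Hence $C_t$ can be replaced by $2R/(d-2)$, and for $d\ge3$ all six bounds hold with constants independent of time. This reflects the known behavior of free waves with localized data, whose $L^2$ norm stays bounded for $d\ge3$ but can grow like $\sqrt{\log t}$ for $d=2$; see \cite{Ike23,KumMaj26}.

\end{document}
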